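# Exact photon escape probabilities in the Kerr spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solid angle of the Kerr photon escape cone has been expanded to second order in the spin by Baines and Visser. We evaluate it in terms of hyperelliptic integrals for every spin $0<a\le m$, every exterior emission point, and every emitter velocity. For their emitter the result is a pair of Lauricella functions, and also a series which converges geometrically for all $a<m$. We then prove that nothing essentially simpler exists. Generically the integral has genus four, and it cannot be built from algebraic operations, quadratures, and linear differential equations of order seven or less. We find all the exceptional spins and latitudes. We also prove that for $0<a<m$ the area of the Kerr shadow, as a function of inclination, cannot be expressed through elliptic integrals.

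## 1 Introduction

The escape cone of a source near a black hole fixes the fraction of its light that reaches infinity. Its complement, run backwards in time, is the black hole's silhouette. For a static source at radius $r_*$ in the Schwarzschild spacetime, Synge's calculation [1] gives the escape solid angle
$$
\Delta\Omega_*=2\pi\left[1+\left(1-\frac{3m}{r_*}\right)\sqrt{1+\frac{6m}{r_*}}\,\right].\tag{1}
$$
The escape probability for isotropic emission is $\Delta\Omega_*/4\pi$.

In Kerr the edge of the cone is known parametrically [2–5], but the enclosed solid angle has been harder to obtain. Baines and Visser [6] computed it through $O(a^2)$ for an emitter at rest in the Carter frame. Kobialko and Gal'tsov [7] have since expanded the distant shadow through $O(a^5)$. Gates, Hadar and Lupsasca [8] gave an integral representation for circular equatorial orbiters, with an elementary value in the extremal near-horizon limit. Cunha, Herdeiro and Radu [9] evaluated the shadow area in two special cases, and used a fit elsewhere.

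Kerr geodesics are solved by elliptic integrals, so one might hope that the same is true of the solid angle. Below we obtain the exact solid angle, and then determine precisely how far it can be simplified. The results are collected in section 5.

Obstructing area formulae by analytic continuation is an idea going back to Newton, developed through Picard–Lefschetz theory by Arnold and Vassiliev [10]. We combine it with standard ideas on symplectic monodromy [11, 12], and on solving differential equations by equations of lower order [13, 14]. As far as we know, the application to black holes is new.

## 2 Preliminaries: The edge of the Kerr escape cone

We first rederive the known parametrization [4, 5] in a convenient form. For emission from $(r_*,\theta_*)$, with $r_*>r_+$, write
$$
x=r_*,\quad y=a\cos\theta_*,\quad b=a\sin\theta_*,\quad \Delta=r^2-2mr+a^2,\quad \lambda=\sqrt{\Delta(x)} .
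$$
The horizons $r_\pm$ are the zeros of $\Delta$. In the Carter frame the photon direction is
$$
\mathbf n=(n_r,n_\theta,n_\phi)=(\cos\Theta,\ \sin\Theta\cos\Phi,\ \sin\Theta\sin\Phi).
$$
Define the polynomials
$$
\begin{aligned}
N&=(r^2+y^2)(r-m)-2r\Delta, & D&=(x^2-r^2)(r-m)+2r\Delta,\\
S&=4mr\Delta(r^2-y^2)-(r^2+y^2)^2(r-m)^2, & T&=(r-m)^2(r+x)^2-4mr\Delta,\\
W&=r(r-m)^2-m\Delta=(r-m)^3+m(m^2-a^2).
\end{aligned}\tag{2}
$$
Direct expansion shows that
$$
4b^2r^2\Delta-N^2=S,\qquad D^2-4r^2\Delta\lambda^2=(r-x)^2T.\tag{3}
$$

Normalize the photon's Carter constant to $K=1$, and let $E$ be its energy. The radial potential is $P^2-\Delta$, where
$$
P(r)=(r^2+y^2)E-\sigma,\qquad \sigma=b\sin\Phi,\qquad P(x)=\lambda/\sin\Theta .
$$
Outside the horizon $P>0$. The accessible radii are therefore those with $E\ge f(r):=(\sqrt\Delta+\sigma)/(r^2+y^2)$. Now put
$$
E_\gamma=\frac{r-m}{2r\sqrt\Delta},\qquad \sigma_\gamma=\frac{N}{2r\sqrt\Delta},\qquad\text{so that}\qquad
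E_\gamma'=-\frac{W}{2r^2\Delta^{3/2}},\qquad \sigma_\gamma'=(r^2+y^2)E_\gamma'.\tag{4}
$$
One finds $f'=2r(\sigma_\gamma-\sigma)/(r^2+y^2)^2$.

For $a<m$ the function $\sigma_\gamma$ decreases from $+\infty$ to $-\infty$ on $r>r_+$. So $f$ has a single maximum, of height $E_\gamma(r)$, at the radius where $\sigma_\gamma(r)=\sigma$. This is the spherical photon orbit. A photon starting inside it escapes if it moves outwards with $E>E_\gamma$. A photon starting outside it escapes unless it moves inwards with $E\geq E_\gamma$.

The escape cone is thus a region $0\le\Theta<\Theta(\Phi)$. If $b=0$ it is circular. Aberration preserves circles, so the solid angle is then algebraic in $r_*$ and in the emitter's velocity. From now on we take $b>0$. By (3), the edge of the cone is
$$
\mathbf n=\frac1D\left((r-x)\tau,\ \frac{\lambda s}{b},\ \frac{\lambda N}{b}\right),\qquad s=\pm\sqrt S,\quad \tau=\sqrt T,\quad r_1\le r\le r_2 .\tag{5}
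$$
Here $r_1$ and $r_2$ are the two exterior zeros of $S$, at which $\sigma_\gamma=+b$ and $-b$.

Since $f\le E_\gamma$, we have $D>0$ on this interval, and $T>0$ for $r\ne x$. At $r=x$ we have $T=4xW>0$.

For $a=m$, the function $\sigma_\gamma$ starts from the finite value $(m^2+y^2)/2m$. If $b$ exceeds this value we set $r_1=m$. The missing part of the edge has $E=f(m)$. It is an arc of the circle
$$
n_\phi=\frac{m^2+y^2}{b(x+m)},\qquad n_r<0,\tag{6}
$$
the finite-distance form of the straight edge of the extremal shadow [2, 8].

## 3 Arbitrary rotation: Exact calculation

### 3.1 Solid angle subtended by the escape cone

Let the emitter have velocity $\mathbf v=(v_r,v_\theta,v_\phi)$ in the Carter frame. By aberration, its element of solid angle is $(1-v^2)\sin\Theta\,d\Theta\,d\Phi/(1-\mathbf v\cdot\mathbf n)^2$. Put $\chi(\Phi)=v_\theta\cos\Phi+v_\phi\sin\Phi$, and define
$$
\omega=\frac{(\cos\Theta-v_r)\,d\Phi-\chi'\,d\Theta}{1-\mathbf v\cdot\mathbf n}.
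$$
Using $\chi''=-\chi$ and $\chi^2+\chi'^2=v_\theta^2+v_\phi^2$, we find
$$
d\omega=-\frac{(1-v^2)\sin\Theta}{(1-\mathbf v\cdot\mathbf n)^2}\;d\Theta\wedge d\Phi .\tag{7}
$$
On $\Theta=0$ we have $\omega=d\Phi$. Stokes' theorem then gives
$$
\Delta\Omega_*=2\pi-\oint\omega,\tag{8}
$$
the edge being traversed with $\Phi$ increasing.

Along the edge $b\sin\Phi=\sigma_\gamma$ and $\lambda/\sin\Theta=(x^2+y^2)E_\gamma-\sigma_\gamma$. Differentiating with the help of (4),
$$
d\Phi=-\frac{(r^2+y^2)W}{r\Delta\,s}\,dr,\qquad d\Theta=-\frac{2\lambda(r+x)W}{D\sqrt\Delta\;\tau}\,dr .
$$
Hence
$$
\omega=-\frac{W\,dr}{r\Delta}\;
\frac{(r^2+y^2)\big[(r-x)\tau-v_rD\big]/s-(\lambda/b)(r+x)\big[v_\phi s-v_\theta N\big]/\tau}
{D-v_r(r-x)\tau-(\lambda/b)(v_\theta s+v_\phi N)} .\tag{9}
$$

### 3.2 Reduction to hyperelliptic integrals

Split $\omega=\omega_0+\omega_S+\omega_T+\omega_{ST}$ according to its parity in $s$ and $\tau$, the subscripts marking the odd parities. Each piece is a rational function of $r$ times $dr$, $dr/s$, $dr/\tau$ or $dr/(s\tau)$ respectively. The edge runs from $r_2$ to $r_1$ with $s>0$ and returns with $s<0$, so only $\omega_S$ and $\omega_{ST}$ contribute:
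$$
\Delta\Omega_*=2\pi+2\int_{r_1}^{r_2}(\omega_S+\omega_{ST})\Big|_{s>0}.\tag{10}
$$
When the arc (6) is present, its contribution to $\oint\omega$ must also be subtracted. This is elementary, being the integral of a rational form along a circle between algebraic endpoints.

The form $\omega_S$ lives on the curve $s^2=S$, which does not depend on $x$. The form $\omega_{ST}$ lives on
$$
\mathcal C:\quad w^2=S(r)\,T(r),\tag{11}
$$
which has degree ten, and generically genus four.

For an emitter at fixed $(r_*,\theta_*)$ only $\omega_{ST}$ is present. With $\mu=\lambda v_\phi/b$,
$$
\boxed{\ \Delta\Omega_*=2\pi-2\int_{r_1}^{r_2}\frac{W\left[(r^2+y^2)(r-x)\,T-\mu\,(r+x)\,S\right]}{r\Delta\,(D-\mu N)\,\sqrt{ST}}\;dr .\ }\tag{12}
$$

| Emitter | $\mu$ |
|---|---|
| Carter frame, as in [6] | $0$ |
| static | $-1$ |
| zero angular momentum | $-\lambda^2/(x^2+a^2)$ |
| circular equatorial geodesic | $(\pm\sqrt{mx}-a)/a$ |

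### 3.3 Closed form and convergent series

Take $\mathbf v=0$ and $a<m$. Write $S=(r-r_1)(r_2-r)S_4$, $r_c=(r_1+r_2)/2$ and $\rho=(r_2-r_1)/2$. Then
$$
\Delta\Omega_*=2\pi-2\int_{r_1}^{r_2}\frac{(r-x)\,\Psi(r)\,dr}{\sqrt{(r-r_1)(r_2-r)}},\qquad
\Psi=\frac{(r^2+y^2)W\sqrt T}{r\Delta D\sqrt{S_4}}\propto\prod_j(r-p_j)^{e_j}.
$$
The exponent $e_j$ is $1$ at the five zeros of $(r^2+y^2)W$, and $-1$ at the six zeros of $r\Delta D$. It is $\frac12$ at the four zeros of $T$, and $-\frac12$ at the four zeros of $S_4$. No $p_j$ lies in $[r_1,r_2]$.

Substituting $r=r_2-2\rho t$ produces Euler's integral for the Lauricella function. With $z_j=2\rho/(r_2-p_j)$,
$$
\Delta\Omega_*=2\pi-2\pi\Psi(r_2)\left[(r_2-x)\,F_D\!\left(\tfrac12;-\mathbf e;1;\mathbf z\right)-\rho\,F_D\!\left(\tfrac32;-\mathbf e;2;\mathbf z\right)\right].\tag{13}
$$

For evaluation we use the classical factorization familiar from Laplace coefficients. Set $r=r_c-\rho\cos\varphi$, and define $\kappa_j$ by $\kappa_j+\kappa_j^{-1}=2(r_c-p_j)/\rho$ with $|\kappa_j|<1$. Then $r-p_j\propto(1-\kappa_je^{i\varphi})(1-\kappa_je^{-i\varphi})$. Consequently $\Psi=\Psi_0\,|\mathcal G(e^{i\varphi})|^2$, where
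$$
\mathcal G(\zeta)=\prod_j(1-\kappa_j\zeta)^{e_j}=\sum_{n\ge0}c_n\zeta^n,\qquad \Psi_0=\frac{\Psi(r_1)}{\mathcal G(1)^2},
$$
and the $c_n$ are real. Parseval's identity gives
$$
\Delta\Omega_*=2\pi-2\pi\Psi_0\sum_{n\ge0}c_n\left[(r_c-x)\,c_n-\rho\,c_{n+1}\right].\tag{14}
$$
Let $\kappa=\max|\kappa_j|<1$. Since $\sum|e_j|=15$, the series $\mathcal G$ is majorized by $(1-\kappa\zeta)^{-15}$, so $|c_n|\le\binom{n+14}{14}\kappa^n$. Thus (14) converges geometrically at every subextremal spin and every exterior point.

As $a\to0$ at fixed $x>2m$, both $\rho$ and $\kappa$ are $O(a)$, and the $n$th term is $O(a^{2n})$. The first two terms already have the accuracy of [6].

### 3.4 Some special cases

**Zero rotation.** As $a\to0$ we have $r_c\to3m$, $S_4\to(3m)^4$, $T\to4m^2x(x+6m)$ and $D\to2mx^2$. Equation (14) then reduces to (1).

**Near horizon behaviour.** For $\mathbf v=0$ and $a<m$, expand $1-\cos\Theta$ using $\sin^2\Theta=4r^2\Delta\lambda^2/D^2$:
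$$
\Delta\Omega_*=4\lambda^2\int_{r_1}^{r_2}\frac{r(r^2+y^2)W}{D^2\sqrt S}\,dr+O(\lambda^4).\tag{15}
$$
This vanishes on the true horizon, which the expansion in [6] does only approximately. As $a\to0$ it gives their value $27\pi(r_*-2m)/8m$.

**Large distance behaviour.** Here $x\sin\Theta\to1/E_\gamma$, so the area of the silhouette is
$$
\mathcal A=\oint\frac{d\Phi}{2E_\gamma^2}=4\int_{r_1}^{r_2}\frac{r(r^2+y^2)W}{(r-m)^2\sqrt S}\,dr .\tag{16}
$$
For $a=m$ and $y=0$ the integral equals $(16\pi+14\sqrt3)m^2$. The straight edge adds a triangle of area $\sqrt3\,m^2$. The total $(16\pi+15\sqrt3)m^2$ agrees with [9].

## 4 Arbitrary rotation: Limits on simplification

### 4.1 The complexity of a formula

Work with meromorphic functions of $z$ on some small disc. Starting from $K_0=\mathbb C(z)$, form a finite tower of differential fields. At each step adjoin one of the following:

- all the roots of a polynomial;
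- an antiderivative;
- the entries of a fundamental matrix of a linear system $Y'=BY$ of size at most $d$.

The data for each step must lie in the preceding field. A function in the top field is *$d$-solvable* [14]. We call the least such $d\geq1$ its *complexity*.

Elementary functions have complexity 1. Elliptic integrals of all three kinds, and Gauss hypergeometric, Bessel and Heun functions, preserve 2-solvability, however deeply they are nested.

A hyperelliptic integral of genus $g$ with algebraic data has complexity at most $2g$, by the standard Gauss–Manin reduction. Modulo exact forms, the integrand is a combination of $2g$ basic residue-free forms and of forms with constant residues. The $z$-derivative of any of these is residue-free. So the basic integrals obey an inhomogeneous system of size $2g$, and the rest follow by quadrature. In particular the integral satisfies a linear differential equation over $\mathbb C(z)$. If the curve does not depend on $z$, quadratures suffice.

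For the lower bound, consider a polynomial family of hyperelliptic curves of genus $g\geq1$. Let $F(z)=\int_\gamma\varpi$ with $\varpi=A\,dr/w$, where $A$ is rational in $r$ and algebraic in $z$. Make three assumptions.

- **(H1)** The monodromy on the complex first homology $V$ is Zariski dense in $\mathrm{Sp}(2g)$.
- **(H2)** At some $z_0$ the curve has exactly one node, with vanishing cycle $\delta$. A branch of $A$ is holomorphic at the node, and for it $\oint_\delta\varpi\not\equiv0$.
- **(H3)** Either $\gamma$ is closed and nonzero in $V$, or it is an arc, with ends over a fixed value of $r$, whose intersection number with $\delta$ is nonzero.

**Claim.** *Under these assumptions $F$ has complexity exactly $2g$.*

*Step 1: some period of $\varpi$ is not algebraic.* The nodal curve retains $2g\ge2$ simple branch points, so it is irreducible. We can therefore draw on it a closed path which passes once through the node and avoids the poles of $\varpi$. Deform this path to a cycle on nearby curves. By the Picard–Lefschetz formula, each circuit of $z_0$ adds to its period the same nonzero multiple of $\oint_\delta\varpi$. This period has infinitely many branches.

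*Step 2: $V$ appears among the branches of $F$.* Let $\Gamma$ be the finite-index group of loops fixing the branch of $A$, each pole, and any endpoints of $\gamma$. Its image is still dense in $\mathrm{Sp}(2g)$.

Let $H$ be the homology of the curve punctured at the poles, and $R$ the span of the small loops around them. Then $H/R=V$ is irreducible. The classes whose period vanishes identically form a $\Gamma$-invariant subspace $Z\subset H$. If $Z\not\subset R$ then $H=Z+R$. Every period would then be a constant linear combination of residues, hence algebraic, contrary to step 1. So $Z\subset R$.

By (H3), the span of $\Gamma\gamma$ contains a closed cycle which is nonzero in $V$. (For an arc, take its variation under a power of the loop around $z_0$.) Since $Z\subset R$, the periods over the $\Gamma$-span of this cycle have $V$ as a quotient. They are linear combinations of branches of $F$.

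*Step 3: differential Galois theory* [15]. Let $L$ be the Picard–Vessiot field of the minimal equation for $F$ over $\mathbb C(z)$, and $G$ its Galois group. The orbit $G\cdot F$ spans the solution space, and $G$ contains the monodromy group. By step 2, $\mathfrak{sp}(2g)$ is a subquotient of $\operatorname{Lie}G$. By Levi's theorem it is also a subalgebra.

Suppose that $F\in K_n$ for a tower with $d<2g$, and put $G_i=\operatorname{Gal}(LK_i/K_i)\subset G$. Each step of the tower is a Picard–Vessiot extension. So $G_{i+1}$ is normal in $G_i$, and $G_i/G_{i+1}$ is a quotient of $\operatorname{Gal}(K_{i+1}/K_i)$. The latter group is finite, abelian, or contained in $\mathrm{GL}(d)$.

Now $\mathfrak{sp}(2g)$ is simple and has no nontrivial representation of dimension below $2g$. Hence, again by Levi's theorem, every copy of it in $\operatorname{Lie}G_i$ lies in $\operatorname{Lie}G_{i+1}$. As $G_n$ fixes $F$, every copy in $\operatorname{Lie}G$ annihilates $F$. Conjugation permutes these copies, so they annihilate all of $G\cdot F$. This is impossible, since $G$ acts faithfully on the solution space. $\square$

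### 4.2 Branch points

We now fix $a$ and $\theta_*$, and let $x$ be complex. With $q(r)=4mr\Delta/(r-m)^2$,
$$
S=(r-m)^2\left[(r^2-y^2)\,q-(r^2+y^2)^2\right],\qquad T=(r-m)^2\left[(r+x)^2-q\right].\tag{17}
$$
Remove from $ST$ its $x$-independent square factors, so that $\mathcal C$ is generically smooth. Its branch points are the *fixed points*, which are the odd-order zeros of the first bracket, and the *moving points*, which are the zeros of the second. For $a<m$ the polynomial $W$ has the real zero
$$
r_0=m-(m^3-ma^2)^{1/3}\in(0,m),
$$
and two conjugate zeros whose squares are not real. We need four facts.

**(i) Fixed points.** Let $a<m$, and allow $y^2$ to be any complex number other than $a^2$. We have $S=4r^2\Delta(b^2-\sigma_\gamma^2)$. At a zero of $S$ with $r\Delta\ne0$ we have $r^2+y^2\ne0$, by (2). So by (4) its multiplicity is $1+\operatorname{ord}W$.

At a zero of $W$ we have $q=4r^2$, and so $S=(r-m)^2(3r^4-6r^2y^2-y^4)$. Double zeros therefore occur precisely when
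$$
W(r)=0,\qquad y^2=(-3\pm2\sqrt3)\,r^2 .\tag{18}
$$
A common zero of $S$ and $\Delta$ is simple, by (3). Finally $S(0)=0$ only if $y=0$, and this zero is then triple.

Thus at physical latitudes there are six fixed points, except when $y=0$ or $y^2=(2\sqrt3-3)r_0^2$, when there are four. No fixed point is a zero of $W$.

For $a=m$ the first bracket in (17) is
$$
-\left[r^2-2(m-b)r-y^2\right]\left[r^2-2(m+b)r-y^2\right].
$$
This gives four fixed points, or two on the equator.

**(ii) Moving points.** There are four of these for $a<m$, and two for $a=m$. They are permuted transitively as $x$ varies, because $q$ is not a square and so $(r+x)^2=q$ is irreducible.

Suppose $\Delta(x)\ne0$. For $a=m$ the two points are then distinct. For $a<m$, equations (3) and (4) give
$$
\left[\frac{(r-x)^2T}{r^2\Delta}\right]'=\frac{2D\,(r^2-x^2)\,W}{r^3\Delta^2}.
$$
At a zero of $T$ with $r\Delta\ne0$, both $D$ and $r+x$ are nonzero. Comparing orders, the zero is simple if $r=x$, and otherwise has multiplicity $1+\operatorname{ord}W$. A zero with $r\Delta=0$ is simple, by (2).

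So a multiple zero is exactly double and is a zero of $W$. There $q=4r^2$, which forces $x=-3r$. Together with (i), this shows that *when $\Delta(x)\ne0$, branch points collide only in pairs.*

**(iii) An isolated collision.** Since $N(2m)=m(4m^2-4a^2+y^2)\ge0$, we have $r_2>2m$. At any exterior zero of $S$, equation (17) gives $q\ge r^2$. A moving point therefore reaches $r_2$ at the two values
$$
x_1=-r_2+\sqrt{q(r_2)}\ge0,\qquad x_0=-r_2-\sqrt{q(r_2)}<-4m .\tag{19}
$$
We show that nothing else collides at $x_0$. Two moving points cannot, because $x_0\ne-3r_0$. A common zero of the two brackets satisfies
$$
(r+x_0)^2(r^2-y^2)-(r^2+y^2)^2=0,
$$
which is a cubic in $r$ with leading coefficient $2x_0<0$. For $y\neq0$ it is negative at $r=0$ and vanishes at $r_2$, so all its roots are real. For $y=0$ they are visibly real.

A common zero is thus real, with $q=(r+x_0)^2\ge0$. This means $0\le r\le r_-$ or $r\ge r_+$. In the first range $q\le4mr$, giving $|x_0|\le3m$, which is false. In the second range $q\ge r^2$, so $-x_0=r+\sqrt q$. This function is strictly increasing, so $r=r_2$.

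**(iv) The other collisions.** Let $p$ be a fixed point other than $0$ and $r_2$. A moving point reaches it at $x=-p\pm\sqrt{q(p)}$, and by (iii) neither value is $x_0$.

The two values cannot both lie in $\{r_-,r_+,x_1\}\subset[0,\infty)$. That would make $p$ negative with $q(p)\ge0$, whereas $q<0$ on the negative axis. Hence *there is a value $x_p$, with $\Delta(x_p)\ne0$, at which a moving point reaches $p$ and none reaches $r_2$.*

### 4.3 Monodromy

We use two standard facts. First, $H_1(\mathcal C,\mathbb Z/2)$ consists of the even subsets of the branch points, modulo complements, and the intersection number is the parity of the overlap [16].

Second, suppose that a group contains nonzero powers of the transvections along a set of vectors. If these vectors span $V$, and the graph joining pairs with nonzero intersection is connected, then the group is dense in $\mathrm{Sp}(V)$ (compare [12]).

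To see this, identify $\mathfrak{sp}(V)$ with $\mathrm{Sym}^2V$. The Lie algebra of the closure contains $\delta^2$ for each of the vectors. Suppose it contains $\mathrm{Sym}^2U$, with $\delta$ not orthogonal to $U$. The brackets
$$
[\delta^2,uu']\propto\delta\left(\langle\delta,u\rangle u'+\langle\delta,u'\rangle u\right)
$$
then supply $\delta U$, so it contains $\mathrm{Sym}^2(U+\mathbb C\delta)$. Induction along the graph finishes the argument.

By (iii), the monodromy around $x_0$ is a nonzero power of a single transvection. Its vanishing cycle $\delta$ has class $\{t,r_2\}$ modulo 2, where $t$ is a moving point. By transitivity, the monodromy orbit of $\delta$ contains a cycle of class $\{t_i,r_2\}$ for every moving point $t_i$. Cycles with different $t_i$ have odd intersection, so the orbit has a connected graph. It remains to show that its span $U$ is all of $V$.

At $x_p$ the curve has only nodes, with disjoint vanishing cycles $\delta_1,\dots,\delta_k$. Each $\delta_l$ involves some moving point $t_l$, and none involves $r_2$. Choose $u_l$ in the orbit with class $\{t_l,r_2\}$. The local monodromy $M$ satisfies
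$$
Mu_l-u_l=\sum_j k_j\langle u_l,\delta_j\rangle\,\delta_j\in U,\qquad k_j\ne0 .
$$
The matrix $\langle u_l,\delta_j\rangle$ is the identity modulo 2, and so it is invertible. Hence every $\delta_j$ lies in $U$.

So $U$ contains integral cycles which, modulo 2, link $r_2$ to every moving point, and link every nonzero fixed point to a moving point. At most one branch point is omitted, so these classes span $H_1(\mathcal C,\mathbb Z/2)$. Therefore $U=V$, and **(H1) holds for every $0<a\le m$ and $0<\theta_*<\pi$.**

### 4.4 Dependence on the emission radius

Call a velocity field $\mathbf v(r_*)$ *admissible* if it is algebraic in $r_*$, and some branch is holomorphic at $x_0$ with $v^2\ne1$ and $v_\phi^2\ne1$.

Every constant subluminal velocity is admissible, and so is every emitter in the table of section 3.2. Indeed $x_0<-4m$ gives $0<v_\phi^2<1$ in the static and zero angular momentum cases. For circular geodesics $v_\phi^2$ is not real at $x_0$.

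We verify (H2) for $\omega_{ST}$. At $(r,x)=(r_2,x_0)$ we have $s=\tau=0$, and $D\ne0$ by (3). So $\mathbf n=(0,0,\pm1)$. The denominator of (9) is $D(1\mp v_\phi)\ne0$, which gives the required holomorphy.

Put $\varepsilon=t(x)-r_2$, and consider the loop $r=r_2+\varepsilon\sin^2\psi$, with $0\le\psi\le2\pi$. By (5), to leading order it traces the complex ellipse
$$
n_\theta=\alpha\sqrt\varepsilon\,\sin\psi,\qquad n_r=\beta\sqrt\varepsilon\,\cos\psi,\qquad\alpha\beta\ne0 .
$$
The shift $\psi\to\psi+\pi$ reverses both $s$ and $\tau$. So $\omega_S$ and $\omega_T$ integrate to zero around the loop, as does $\omega_0$, and the loop covers $\delta$ twice. Applying (7) to the ellipse,
$$
2\oint_\delta\omega_{ST}=\pm\pi\alpha\beta\,\frac{1-v^2}{(1\mp v_\phi)^2}\;\varepsilon\,[1+o(1)]\not\equiv0 .\tag{20}
$$

For (H3), note that $\gamma$ is the lift to both sheets of an arc from $r_1$ to $r_2$. Similarly $\delta$ is the lift of an arc from $r_2$ to $t$. The lifts meet once over $r_2$, and in pairs elsewhere, so their intersection number is odd. This also covers $r_1=m$, where $\gamma$ need not be closed.

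Thus $\int_\gamma\omega_{ST}$ has complexity $2g$. The other contributions to $\Delta\Omega_*$ come from the fixed curve $s^2=S$ and from the arc (6), and have complexity 1. So **$\Delta\Omega_*$, as a function of $r_*$, has complexity exactly $2g$.**

### 4.5 Dependence on the spin

Now fix $0<\theta_*<\pi/2$ and $\mathbf v=0$, and vary both $a$ and $x$. Outside finitely many values of $x$, the complement of the discriminant curve is a fibre bundle over the $x$-line. So the monodromy in $a$ at fixed $x$ is a normal subgroup of the two-variable monodromy. The latter is dense in $\mathrm{Sp}(8)$, by section 4.3.

The points $(a,x_0(a))$ lie on a component of the discriminant. On this component $x$ is not constant, since (4) gives $r_2=3m+2b/\sqrt3+O(a^2)$.

The properties used for (20) are Zariski open on this component. They are that there is a single node, formed by simple zeros of $S$ and $T$, with $D\ne0$ and $r\ne x$. So all but finitely many lines $x=\text{const}$ meet it at such a point.

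This gives (H2), and a transvection of infinite order. An infinite closed normal subgroup of $\mathrm{Sp}(8)$ is the whole group, which gives (H1). The cycle $\gamma$ has the nonzero class $\{r_1,r_2\}$, which gives (H3). Hence **for all but finitely many $r_*>2m$, the function $a\mapsto\Delta\Omega_*$ has complexity exactly 8.**

### 4.6 Dependence of the shadow area on inclination

Finally fix $0<a<m$, and regard (16) as a function of $\eta=y^2$. This is an elementary change of variable from $\theta_*$, so it does not affect complexity. The relevant curve is $s^2=S$, of genus two.

We first show that the zeros of $S$ undergo all permutations. As a quadratic in $\eta$, the polynomial $S$ has discriminant $16mr^2\Delta\,Q$, where $Q=2r(r-m)^2+m\Delta$ is cubic. So the curve $S=0$ is irreducible, with function field $\mathbb C(r,\sqrt{\Delta Q})$. This field does not contain $\sqrt\Delta$. Hence it does not contain $b=\sqrt{a^2-\eta}=\pm N/(2r\sqrt\Delta)$.

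By (i), zeros of $S$ collide only at the following finite values of $\eta$.

- At the six distinct values (18), a single pair collides.
- At $\eta=0$, the leading terms are $4ma^2r(r^2-\eta)-m^2\eta^2$. Two zeros behave as $\pm\sqrt\eta$ and one is $O(\eta)$, so the local permutation is a transposition.
- At $\eta=a^2$ we have $S=-N^2$. Here $N(0)<0<N(m)$, so $N$ has three distinct real zeros, and the local permutation has order at most two.

Join two zeros if their transposition belongs to the permutation group, and call the connected components blocks. The blocks define a connected cover of the $\eta$-line, branched only at $a^2$ and $\infty$. This cover is cyclic, of degree at most two. Degree two would put $b$ in the function field. So there is a single block, and the group is the full symmetric group.

At $\eta_0=-(3+2\sqrt3)r_0^2$ there is exactly one node, at $r_0$. The orbit of its vanishing cycle realizes every pair of zeros modulo 2. These pairs span and have a connected graph, so (H1) holds. Condition (H3) holds because $\gamma$ has class $\{r_1,r_2\}$.

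For (H2), the rational factor in (16) is holomorphic at the node. By (4) there is a local coordinate $\xi$ with $\sigma_\gamma=\sigma_0(\eta)+\xi^2$. Since $dE_\gamma=d\sigma_\gamma/(r^2+\eta)$ and $r_0\ne0$, the odd part of $E_\gamma$ begins with a nonzero multiple of $\xi^3$. The same is true of $E_\gamma^{-2}$.

Also $b^2-\sigma_\gamma^2$ equals $(\varepsilon-\xi^2)$ times an even unit, where now $\varepsilon=\pm b-\sigma_0$ vanishes at $\eta_0$ but not identically. Only the odd part of $E_\gamma^{-2}$ contributes to the vanishing period, so
$$
\oint_\delta\frac{d\sigma_\gamma}{2E_\gamma^2\sqrt{b^2-\sigma_\gamma^2}}\;\propto\;\oint\frac{\xi^4\,d\xi}{\sqrt{\varepsilon-\xi^2}}+O(\varepsilon^3)=\pm\frac{3\pi}{4}\,\varepsilon^2+O(\varepsilon^3).
$$
Hence **the shadow area has complexity exactly 4.**

## 5 Conclusions

The escape solid angle of an arbitrarily moving emitter outside a Kerr black hole is given exactly by (9)–(10). For stationary emitters this reduces to (12). For the emitter of [6] and $a<m$, it has the closed form (13) and the convergent expansion (14).

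For every admissible emitter, the complexity of $\Delta\Omega_*$ as a function of $r_*$ is as follows, with $r_0=m-(m^3-ma^2)^{1/3}$.

| Spin | Latitude (off axis) | Genus | Complexity |
|---|---|---|---|
| $0<a<m$ | any except those in the next row | 4 | 8 |
| $0<a<m$ | equator, or $a^2\cos^2\theta_*=(2\sqrt3-3)r_0^2$ | 3 | 6 |
| $a=m$ | off the equator | 2 | 4 |
| $a=m$ | equator | 1 | 2 |

On the axis, and for $a=0$, the solid angle is algebraic. These are the only cases in which it is elementary. The only further case in which elliptic integrals suffice is the equator of an extremal black hole.

At fixed latitude off the axis and equator, and for all but finitely many $r_*>2m$, the function of $a$ expanded in [6] has complexity 8. For every $0<a<m$, the shadow area as a function of inclination has complexity 4.

## 6 Discussion

These results explain why exact Kerr escape probabilities have been found only in special limits. The solid angle involves the turning points of both the angular and the radial motion, through $S$ and $T$. The resulting curve is more complicated than the elliptic curves governing any single geodesic. No finite combination of elliptic integrals or Gauss hypergeometric functions can sum the slow-rotation series at a generic emission point.

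The lower bounds concern functions on an interval, built by the operations of section 4.1. They do not exclude simple values at isolated points or in limits, such as the elementary near-horizon probability of [8]. Nor do they address formulae involving transcendental inversion. They are also no obstacle to computation, since (14) converges geometrically with an explicit bound on every term.

## References

1. J. L. Synge, Mon. Not. R. Astron. Soc. **131** (1966) 463.
2. J. M. Bardeen, "Timelike and null geodesics in the Kerr metric", in *Black Holes* (Gordon and Breach, 1973).
3. O. Semerák, "Photon escape cones in the Kerr field", Helv. Phys. Acta **69** (1996) 69.
4. A. Grenzebach, V. Perlick and C. Lämmerzahl, Phys. Rev. D **89** (2014) 124004.
5. V. Perlick and O. Yu. Tsupko, "Calculating black hole shadows: Review of analytical studies", arXiv:2105.07101.
6. J. Baines and M. Visser, "Perturbative photon escape cones in the Kerr spacetime", arXiv:2403.13058.
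7. K. Kobialko and D. Gal'tsov, "Perturbation theory for gravitational shadows in Kerr-like spacetimes", arXiv:2512.24126.
8. D. E. A. Gates, S. Hadar and A. Lupsasca, "Photon emission from circular equatorial Kerr orbiters", arXiv:2010.07330.
9. P. V. P. Cunha, C. A. R. Herdeiro and E. Radu, "EHT constraint on the ultralight scalar hair of the M87 supermassive black hole", arXiv:1909.08039.
10. V. I. Arnold and V. A. Vassiliev, "Newton's Principia read 300 years later", Notices Amer. Math. Soc. **36** (1989) 1148.
11. N. A'Campo, "Tresses, monodromie et le groupe symplectique", Comment. Math. Helv. **54** (1979) 318.
12. P. Deligne, "La conjecture de Weil II", Publ. Math. IHÉS **52** (1980) 137, §4.4.
13. M. F. Singer, "Solving homogeneous linear differential equations in terms of second order linear differential equations", Amer. J. Math. **107** (1985) 663.
14. K. A. Nguyen, "On $d$-solvability for linear differential equations", J. Symbolic Comput. **44** (2009) 421.
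15. M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003).
16. D. Mumford, *Tata Lectures on Theta II* (Birkhäuser, 1984), chapter IIIa.
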